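\documentclass[12pt]{amsart}
\usepackage[shortlabels]{enumitem}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\defn}[1]{\emph{#1}}
\let\ol\overline
\let\ul\underline
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\str}{str}

\title[Density of solutions over Brauer fields]{An elementary proof of the density theorem for forms over Brauer fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bik, Draisma, and Snowden proved that, over an infinite Brauer field, rational points are Zariski dense on any variety defined by forms of sufficiently high strength. We give a short proof, for all degrees and characteristics, that uses only textbook commutative algebra. It needs neither the theorems of Ananyan and Hochster nor a comparison between strength over the field and over its algebraic closure. The new ingredient is a pigeonhole argument about the values that forms of degree $d$ continue to take when boundedly many equations of lower degree are imposed.
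\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Results}

Brauer \cite{Brauer} showed that if diagonal equations in many variables are solvable over a field, then so are all systems of homogeneous equations in many variables. Bik, Draisma, and Snowden \cite{BDS1} later showed that the solutions are plentiful in the Zariski topology. This paper gives a simpler proof of their results. We keep their terminology.

\begin{definition}
We call $k$ a \defn{Brauer field} if for each $d \ge 1$ there is an integer $N_k(d)$ such that every form $a_1x_1^d+\cdots+a_nx_n^d$ over $k$ with $n>N_k(d)$ has a zero in $k^n \setminus \{0\}$.
\end{definition}

Throughout, $k$ is an infinite Brauer field of any characteristic. Consider forms $\ul{f}=(f_1,\ldots,f_r)$ of degrees $\ul{d}=(d_1,\ldots,d_r)$ on a finite dimensional $k$-vector space $V$, with zero locus $Z=Z(\ul{f})$. The first result is \cite[Theorem~1.3]{BDS1}.

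\begin{theorem} \label{thm:codim}
The codimension in $V$ of the Zariski closure of $Z(k)$ is at most $C_1(\ul{d})$.
\end{theorem}

This is a quick consequence of the main theorem, which involves the strength $\str(\ul{f})$ of the tuple over $k$ (see \S \ref{ss:strength}).

\begin{theorem} \label{thm:main}
Suppose $\str(\ul{f})>C_2(\ul{d})$. Then $Z(k)$ is Zariski dense in $Z$, and the ring $\ol{k}[V]/(\ul{f})$ is a normal domain.
\end{theorem}

The density assertion is \cite[Theorem~1.4]{BDS1}. The assertion about the ring is also known, by combining \cite{AH} and \cite{BDS2}. We prove the two together, by induction on the largest degree, without using those papers.

\subsection{Idea of proof}

Take a single form $f$ of degree $d$ and high strength. As in \cite{BDS1}, we want to enlarge a given small subspace $F$ so that the equation $f=0$ becomes linear in one of the new variables. Specifically, we look for vectors $y,u \in V$ with
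\[
f(w+sy+tu)=f(w)+s^{d-1}t \qquad (w \in F).
\]
The absence of mixed terms amounts to boundedly many equations of degree $<d$ on $(y,u)$. So the task is to make the degree $d$ map $\Phi(y,u)=f(sy+tu)$, whose values are binary forms, take the value $s^{d-1}t$ subject to equations of lower degree.

Rather than construct such a point, we study all the values of $\Phi$ that no short list of lower degree equations can exclude. We call these values \defn{persistent}. Sums of sufficiently persistent values are persistent, and they form a group $A$. A pigeonhole argument shows that, once suitable lower degree equations have been imposed, \emph{every} remaining value of $\Phi$ lies in $A$. The inductive hypothesis then shows that some element of $A$ involves the monomial $s^{d-1}t$. Finally, $A$ is stable under rescaling $t$, and this lets us isolate that monomial.

Adjoining several such planes to $F$ gives a variety with dense $k$-points and few singularities. The first property yields the density of $Z(k)$, and the second the normality of $Z$.

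\subsection{Related work}

The proof in \cite{BDS1} rests on three substantial outside results. Two are the theorems of Ananyan and Hochster on prime sequences and singular loci \cite[Theorems~A and~F]{AH}. The third bounds strength over $k$ in terms of strength over $\ol{k}$, and in small characteristic it comes from the theory of $\mathbf{GL}$-varieties \cite{BDS2}. All three are eliminated here. In addition, the one argument sketched above replaces the constructions of \cite[\S\S 5--6]{BDS1}, which proceed through specializations of diagonal forms in characteristic~0, and through adapted planes and a five-case lemma in characteristic~$p$.

Lampert \cite{Lampert} proved an effective density theorem in terms of Birch rank, when the characteristic is zero or exceeds the degrees. Lampert and Snowden \cite{LS} treated forms of odd degree over Birch fields, and Lampert, Snowden, and Ziegler \cite{LSZ} obtained polynomial bounds for the codimension. These papers do not cover small characteristic. Where they apply, the bounds of \cite{Lampert,LSZ} are far better than ours.

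Several of our ideas are borrowed. Removing mixed terms by solving equations of lower degree is Brauer's method \cite{Brauer}, and regularization is due to Schmidt \cite{Schmidt}. From \cite{BDS1} we take the plan of enlarging a small subspace to reach a triangular normal form, the use of the monomial $s^{d-1}t$ and the derivative $Df$, and Lemma~\ref{lem:diag}(c). Carrying normality through an induction on degree, and recovering a form from its derivatives up to $p$th powers, are modeled on \cite{AH,ESS}. What we believe to be new is Proposition~\ref{prop:persist}, its application in \S \ref{s:plane}, and the use of the normal form to prove the normality that the induction needs.

\subsection{Outline}

Persistent values are studied in \S \ref{s:brauer}, and \S \ref{s:strength} draws two consequences from the inductive hypothesis. Both theorems are deduced in \S \ref{s:red} from Proposition~\ref{prop:plane}, whose proof occupies \S \ref{s:plane}.

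\subsection{Notation and conventions}

A statement containing a new constant $C_j$ asserts that such a constant exists. It depends only on $k$ and the displayed arguments, and never on $\dim V$. A \defn{form} is a homogeneous polynomial over $k$ of positive degree; the zero polynomial may be given any positive degree. Zero loci, closures, and dimensions are taken over an algebraic closure $\ol{k}$, and $Z(k)$ is the set of $k$-points of $Z$.

Apart from the Nullstellensatz and basic dimension theory, we use two standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item Suppose that $f_1,\ldots,f_r \in \ol{k}[V]$ define a locus $Z$ of pure codimension $r$, and that their Jacobian matrix has rank $r$ on $Z$ outside a closed set of codimension $\ge 2$ in $Z$. Then $\ol{k}[V]/(f_1,\ldots,f_r)$ is a finite product of normal domains. This is Serre's criterion; see \cite[Proposition~18.13 and Theorem~18.15]{Eisenbud}.
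\item Suppose that $\ol{k}$ has characteristic $p>0$ and $K/\ol{k}$ is a field extension. If $h \in K$ satisfies $\mathrm{d}h=0$ in $\Omega_{K/\ol{k}}$, then $h \in K^p$; see \cite[Theorem~26.5]{Matsumura}.
\end{enumerate}

\section{Brauer fields} \label{s:brauer}

\subsection{Diagonal equations}

The Brauer property is used only through the next lemma.

\begin{lemma} \label{lem:diag}
Let $d \ge 1$ and $N=N_k(d)$.
\begin{enumerate}[(a)]
\item The element $-1$ is a sum of $d$th powers in $k$.
\item Any $(N+1)^n$ vectors $a_j \in k^n$ satisfy a relation $\sum_j c_j^d a_j=0$ with $c_j \in k$ not all zero.
\item If $k$ has characteristic $p>0$, then $[k:k^p] \le N_k(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take a non-trivial zero of $x_1^d+\cdots+x_{N+1}^d$ and scale one coordinate to~1. Part (b) is trivial for $n=0$. For $n>0$, divide the vectors into blocks of size $N+1$, and in each block choose a non-trivial combination $\sum c_j^d a_j$ whose last coordinate vanishes. Now apply induction to the resulting $(N+1)^{n-1}$ vectors in $k^{n-1}$. For (c), the definition of $N_k(p)$ says that any $N_k(p)+1$ elements of $k$ are linearly dependent over $k^p$.
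\end{proof}

\subsection{Persistent values}

Let $d \ge 2$, let $U$ be a finite dimensional $k$-vector space, and let $\Phi \colon U \to k^n$ be a map whose components are arbitrary forms of degree $d$.

\begin{definition}
An \defn{$m$-set} is the set of common $k$-zeros in $U$ of at most $m$ forms of degree $<d$. A vector $a \in k^n$ is \defn{$m$-persistent} if $a \in \Phi(Y)$ for every $m$-set $Y$. We write $P_m$ for the set of $m$-persistent vectors.
\end{definition}

Every $m$-set contains~0 and is stable under scaling. Hence $P_m$ contains~0 and is stable under multiplication by $d$th powers.

\begin{proposition} \label{prop:persist}
Given $m \ge 0$, put $m'=d(m+n)$, and let $A$ be the set of all finite sums of elements of $P_{m'}$. Then:
\begin{enumerate}[(a)]
\item $A$ is an additive group, stable under multiplication by $d$th powers;
\item $A \subset P_m$;
\item $\Phi(X) \subset A$ for some $C_3(d,n,m)$-set $X$.
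\end{enumerate}
\end{proposition}

\begin{proof}
(a) The set $A$ is stable under addition and under multiplication by $d$th powers. By Lemma~\ref{lem:diag}(a), it is also stable under negation.

(b) Since $0 \in P_m$, it is enough to show that $a+b \in P_m$ whenever $a \in P_m$ and $b \in P_{m'}$. Let $Y$ be an $m$-set, defined by forms $g_i$, and choose $w \in Y$ with $\Phi(w)=a$. As polynomials in $x$, the expressions
\[
g_i(w+x)-g_i(w), \qquad \Phi(w+x)-\Phi(w)-\Phi(x)
\]
have terms only in degrees $1,\ldots,d-1$. Their homogeneous components therefore define an $m'$-set, which contains a point $x$ with $\Phi(x)=b$. Then $w+x \in Y$ and $\Phi(w+x)=a+b$.

(c) Put $L=(N_k(d)+1)^n$ and $C_3=(n+Lm')\binom{L+d}{d}$, and suppose that no $C_3$-set works. We construct points $x_j \in U$ and $m'$-sets $Y_j$, for $1 \le j \le L$, such that
\begin{equation} \label{eq:miss}
-\Phi(x_j) \notin \Phi(Y_j).
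\end{equation}
Suppose those with index $<j$ have been chosen. Consider the conditions
\begin{equation} \label{eq:orth}
\Phi(w+cx)=\Phi(w)+c^d\Phi(x), \qquad g(w+cx)=g(w)
\end{equation}
on $x \in U$, where $w$ ranges over the span of $x_1,\ldots,x_{j-1}$, the scalar $c$ ranges over $k$, and $g$ ranges over the forms defining $Y_1,\ldots,Y_{j-1}$. Expand in $c$ and the coordinates of $w$, and compare coefficients. This gives at most $C_3$ forms in $x$, all of degree $<d$, so the conditions define a $C_3$-set. By supposition, this set contains a point $x_j$ with $\Phi(x_j) \notin A$. By (a) we have $-\Phi(x_j) \notin P_{m'}$, so there is an $m'$-set $Y_j$ satisfying \eqref{eq:miss}.

Lemma~\ref{lem:diag}(b) now gives a non-trivial relation $\sum_j c_j^d\Phi(x_j)=0$. Let $i$ be the first index with $c_i \ne 0$, scale so that $c_i=1$, and put $z=\sum_{j>i}c_jx_j$. Using \eqref{eq:orth} to remove the summands of $z$ from last to first, we find that $g(z)=g(0)=0$ for each form $g$ defining $Y_i$, and that
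\[
\Phi(z)=\sum_{j>i}c_j^d\Phi(x_j)=-\Phi(x_i).
\]
This contradicts \eqref{eq:miss}.
\end{proof}

\section{Preliminaries on strength} \label{s:strength}

\subsection{Basic definitions} \label{ss:strength}

For a form $f$ of degree $d$, the \defn{strength} $\str(f)$ is the least $\ell \ge 0$ such that $f=g_1h_1+\cdots+g_\ell h_\ell$ with forms $g_i,h_i$ over $k$ of degree $<d$. A nonzero linear form has infinite strength. The strength of a tuple is the least strength of a non-trivial $k$-linear combination of entries of equal degree, and is infinite for the empty tuple. Passing to a subtuple cannot lower the strength.

We list the entries of a tuple so that $d_1 \ge \cdots \ge d_r$, and call $\ul{d}$ its \defn{multi-degree}. The lexicographic order on multi-degrees is a well-order.

\subsection{The inductive hypothesis}

Call a tuple $\ul{f}$ \defn{tame} if it satisfies the conclusion of Theorem~\ref{thm:main}. For $d \ge 0$, we consider the following statement.
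\begin{description}[align=right,labelwidth=1.4cm,leftmargin=!]
\item[$\Sigma(d)$] For each multi-degree $\ul{e}$ with entries $\le d$, there is a number $C_2(\ul{e})$ such that all tuples of multi-degree $\ul{e}$ and strength $>C_2(\ul{e})$ are tame.
\end{description}
The statement $\Sigma(0)$ concerns only the empty tuple, and is true because $k$ is infinite.

Fix a $k$-linear map $\pi \colon \ol{k} \to k$ with $\pi(1)=1$. Applying it to coefficients gives a $k[V]$-linear retraction $\pi \colon \ol{k}[V] \to k[V]$.

\begin{lemma} \label{lem:null}
If $\ul{f}$ is tame and $h \in k[V]$ vanishes on $Z(\ul{f})(k)$, then $h$ lies in the ideal $(\ul{f})$ of $k[V]$.
\end{lemma}

\begin{proof}
By density, $h$ vanishes on $Z(\ul{f})$. The ideal generated by $\ul{f}$ in $\ol{k}[V]$ is prime, so it contains $h$. Now apply $\pi$.
\end{proof}

\subsection{Regularization}

We need the following version of Schmidt's procedure \cite[\S 2]{Schmidt}.

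\begin{proposition} \label{prop:reg}
Assume $\Sigma(d)$. Any list of at most $m$ forms of degree $\le d$ lies in an ideal generated by a tame tuple of at most $C_4(d,m)$ forms of degree $\le d$.
\end{proposition}

\begin{proof}
It suffices to give a bound for each multi-degree $\ul{e}$ with entries $\le d$, and we do so by induction on $\ul{e}$. A tuple of strength $>C_2(\ul{e})$ is itself tame. In any other tuple, some non-trivial combination of entries of equal degree can be written as $g_1h_1+\cdots+g_\ell h_\ell$, with factors of lower degree and $0 \le \ell \le C_2(\ul{e})$. Replace one entry occurring in this combination by $g_1,\ldots,g_\ell$. The new ideal contains the old one. The new multi-degree is smaller than $\ul{e}$ and lies in a finite set determined by $\ul{e}$, so induction gives a bound.
\end{proof}

\subsection{Derivatives}

Choose coordinates $x_1,\ldots,x_n$ on $V$. For a form $h$ of degree $d$, put
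\[
Dh(y,u)=\sum_{j=1}^n u_j\,(\partial_jh)(y).
\]
This is a form of degree $d$ on $V \times V$, equal to the coefficient of $s^{d-1}t$ in $h(sy+tu)$.

\begin{proposition} \label{prop:deriv}
Let $d \ge 2$ and assume $\Sigma(d-1)$. Let $h$ be a form of degree $d$ on $V$. If $Dh$ vanishes at all common $k$-zeros of some list of at most $m$ forms of degree $<d$ on $V \times V$, then $\str(h) \le C_5(d,m)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:reg} and Lemma~\ref{lem:null}, we can write $Dh=\sum_i g_ib_i$, with at most $M=C_4(d-1,m)$ terms, where $g_i$ and $b_i$ are forms of degree $<d$. Differentiate with respect to $u_j$ and set $u=0$. This shows that every $(\partial_jh)(y)$ lies in the ideal generated by the forms $g_i(y,0)$ and $b_i(y,0)$. By Proposition~\ref{prop:reg} again, all the $\partial_jh$ lie in an ideal $J \subset k[V]$ generated by a tame tuple of at most $M'=C_4(d-1,2M)$ forms of degree $<d$.

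If $d \ne 0$ in $k$, then Euler's identity gives $h \in J$, and so $\str(h) \le M'$.

Otherwise, $k$ has characteristic $p$ dividing $d$. Let $K$ be the fraction field of the normal domain $R=\ol{k}[V]/J\ol{k}[V]$. We have $\mathrm{d}h=\sum_j \partial_jh\,\mathrm{d}x_j=0$ in $\Omega_{K/\ol{k}}$. By (F2), the image of $h$ has a $p$th root in $K$, and by normality this root lies in $R$. Thus $h$ is congruent modulo $J\ol{k}[V]$ to an element of $\ol{k}[x_1^p,\ldots,x_n^p]$. Applying $\pi$ and taking the degree $d$ part, we get $h \equiv q \pmod{J}$ for a form $q \in k[x_1^p,\ldots,x_n^p]$ of degree $d$.

By Lemma~\ref{lem:diag}(c), there is a basis $\{\epsilon_i\}$ of $k$ over $k^p$ with at most $N_k(p)$ elements. Expanding the coefficients of $q$ in this basis gives $q=\sum_i \epsilon_iq_i^p$, for forms $q_i$ of degree $d/p$. Hence $\str(h) \le M'+N_k(p)$.
\end{proof}

\section{Reduction to Proposition~\ref{prop:plane}} \label{s:red}

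\subsection{Existence of planes}

The inductive step depends on the following result, which we prove in \S \ref{s:plane}.

\begin{proposition} \label{prop:plane}
Let $d \ge 1$ and assume $\Sigma(d-1)$. Let $\ul{f}$ be a tuple of $r$ forms on $V$, all of degree $d$, with $\str(\ul{f})>C_6(d,r,m)$, and let $b \in k^r$. Then any list of at most $m$ forms of degree $<d$ on $V \times V$ has a common $k$-zero $(y,u)$ such that
\[
\ul{f}(sy+tu)=s^{d-1}t \cdot b
\]
identically in $s$ and $t$.
\end{proposition}

\subsection{A normal form} \label{ss:normal}

In \S \ref{ss:normal} and \S \ref{ss:main} we assume $\Sigma(d-1)$. We let $\ul{f}$ be a tuple of $r \ge 1$ forms on $V$ whose multi-degree $\ul{d}$ has entries $\le d$, and we put $Z=Z(\ul{f})$.

\begin{proposition} \label{prop:normal}
Suppose $\str(\ul{f})>C_7(\ul{d})$, and let $F \subset V$ be a $k$-subspace of dimension $\le r+1$. Then there are vectors $y_{ij},u_{ij} \in V$, for $1 \le i \le r$ and $1 \le j \le r+2$, such that the linear map
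\[
\phi \colon W=F \times k^{2r(r+2)} \to V, \qquad \phi(w,s,t)=w+\sum_{i,j}(s_{ij}y_{ij}+t_{ij}u_{ij})
\]
satisfies
\begin{equation} \label{eq:normal}
f_i \circ \phi=\sum_{j=1}^{r+2}s_{ij}^{d_i-1}t_{ij}+h_i \qquad (1 \le i \le r),
\end{equation}
where $h_i$ involves only $w$ and the variables $s_{\ell j},t_{\ell j}$ with $\ell>i$.
\end{proposition}

We do not require $\phi$ to be injective.

\begin{proof}
We choose the pairs one at a time: first those with $i=r$, then those with $i=r-1$, and so on. At a given stage, let $F'$ be the span of $F$ and the vectors already chosen. We ask that the next pair $(y,u)=(y_{ij},u_{ij})$ satisfy
\begin{equation} \label{eq:step}
f_\ell(v+sy+tu)=f_\ell(v)+\delta_{i\ell}\,s^{d_i-1}t \qquad (v \in F',\ i \le \ell \le r).
\end{equation}

Expand $f_\ell(v+sy+tu)-f_\ell(v)-f_\ell(sy+tu)$ in $s$, $t$, and the coordinates of $v$. For $\ell \ge i$, the coefficients are forms in $(y,u)$ of degree $<d_i$. So are the coefficients of $f_\ell(sy+tu)$ when $d_\ell<d_i$. Since $\dim F' \le r+1+2r(r+2)$, the number of all these forms is bounded in terms of $\ul{d}$. Apply Proposition~\ref{prop:plane} to this list, to the subtuple of those $f_\ell$ with $\ell \ge i$ and $d_\ell=d_i$, and to $b=(1,0,\ldots,0)$. If $C_7(\ul{d})$ is large enough, we obtain a pair satisfying \eqref{eq:step}.

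To get \eqref{eq:normal}, use \eqref{eq:step} to remove the pairs from $f_i \circ \phi$ in the reverse of the order in which they were chosen, until only those with first index $>i$ remain.
\end{proof}

\begin{proposition} \label{prop:normal2}
With $\phi$ as above:
\begin{enumerate}[(a)]
\item the Jacobian matrix of $\ul{f} \circ \phi$ has rank $r$ outside a closed set of codimension $r+2$ in $W$;
\item $Z \cap F$ is contained in the closure of $Z(k)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B \subset W$ be the union over $i$ of the subspaces $s_{i,1}=\cdots=s_{i,r+2}=0$. It has codimension $r+2$, and its complement is covered by open sets of the form $O=\{s_{1,j_1} \cdots s_{r,j_r} \ne 0\}$. Fix such a set, and put $\tau_i=t_{i,j_i}$. By \eqref{eq:normal},
\[
f_i \circ \phi=s_{i,j_i}^{d_i-1}\tau_i+(\text{terms not involving } \tau_1,\ldots,\tau_i).
\]
The Jacobian matrix with respect to $\tau_1,\ldots,\tau_r$ is therefore triangular and invertible on $O$. This proves (a).

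On $O$ we can also solve the equations $f_i \circ \phi=0$ for $\tau_r,\ldots,\tau_1$ in turn. Thus $\phi^{-1}(Z) \cap O$ is isomorphic over $k$ to an open subset of an affine space, and has dense $k$-points. Every component of $\phi^{-1}(Z)$ has codimension $\le r$, so none is contained in $B$. It follows that the $k$-points are dense in $\phi^{-1}(Z)$. The closure of $Z(k)$ therefore contains $\phi(\phi^{-1}(Z))$, which contains $Z \cap F$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}} \label{ss:main}

Suppose $\str(\ul{f})>C_7(\ul{d})$. We show that $\ul{f}$ is tame. This gives $\Sigma(d)$, and the theorem follows by induction on $d$.

\textit{Normality.} Let $S \subset V$ be the locus where the Jacobian matrix of $\ul{f}$ has rank $<r$, and take $\phi$ as in Proposition~\ref{prop:normal} with $F=0$. By the chain rule and Proposition~\ref{prop:normal2}(a), the set $\phi^{-1}(S)$ has codimension $\ge r+2$ in $W$. Equivalently, $S \cap \phi(W)$ has codimension $\ge r+2$ in the linear space $\phi(W)$. Since $S$ is defined by homogeneous equations, each of its components contains~0, and so meets $\phi(W)$. By the affine dimension theorem, each component of $S$ has codimension $\ge r+2$ in $V$.

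Each component of $Z$ has codimension $\le r$. It therefore contains a point outside $S$, and so has codimension exactly $r$. Now (F1) shows that $\ol{k}[V]/(\ul{f})$ is a product of normal domains. There is only one factor, since the cone $Z$ is connected.

\textit{Density.} Let $Y$ be the closure of $Z(k)$. It is a cone, because $Z(k)$ is stable under scaling by the infinite field $k$. Suppose $Y \ne Z$. Since $Z$ is irreducible of codimension $r$, the codimension of $Y$ in $V$ is at least $r+1$. The subspaces of dimension $r+1$ that meet $Y$ only in~0 then form a non-empty open subset of the Grassmannian. As $k$ is infinite, one such subspace $F$ is defined over $k$. By Proposition~\ref{prop:normal2}(b),
\[
Z \cap F \subset Y \cap F=\{0\}.
\]
This is impossible, since $r$ forms in $r+1$ variables have a non-trivial common zero over $\ol{k}$. \qed

\subsection{Proof of Theorem~\ref{thm:codim}}

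We now have $\Sigma(d)$ for all $d$. By Proposition~\ref{prop:reg}, any tuple $\ul{f}$ of multi-degree $\ul{d}$ lies in the ideal of a tame tuple $\ul{g}$ of length $\le C_4(d_1,r)$. The closure of $Z(\ul{f})(k)$ contains $Z(\ul{g})$, and so has codimension $\le C_4(d_1,r)$. \qed

\section{Proof of Proposition~\ref{prop:plane}} \label{s:plane}

\subsection{Set-up}

If $d=1$, there are no forms of degree $<d$, and positive strength means that the $f_i$ are linearly independent. We then take $y=0$ and any $u$ with $\ul{f}(u)=b$.

Assume from now on that $d \ge 2$. Let $E$ be the space of binary forms
\[
a(s,t)=\sum_{e=0}^d s^{d-e}t^e \cdot a_e, \qquad a_e \in k^r,
\]
which has dimension $n=r(d+1)$. Apply Proposition~\ref{prop:persist} to the degree $d$ map
\[
\Phi \colon V \times V \to E, \qquad \Phi(y,u)=\ul{f}(sy+tu).
\]
We obtain a group $A$ and a $C_3(d,n,m)$-set $X$ with
\[
\Phi(X) \subset A \subset P_m.
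\]
The proposition asserts that $s^{d-1}t \cdot b \in P_m$, so it is enough to prove that this element lies in $A$.

\subsection{Isolating the linear term}

Here we use the symmetry of $\Phi$.

\begin{lemma} \label{lem:linear}
If $a \in A$ and $c \in k$, then $s^{d-1}t \cdot ca_1 \in A$.
\end{lemma}

\begin{proof}
For $\mu \in k$, define $\sigma_\mu \colon E \to E$ by $(\sigma_\mu a)(s,t)=a(s,\mu t)$. We have $\Phi(y,\mu u)=\sigma_\mu\Phi(y,u)$, and the inverse image of an $m'$-set under $(y,u) \mapsto (y,\mu u)$ is again an $m'$-set. Hence $\sigma_\mu$ preserves $P_{m'}$, and therefore preserves $A$.

Since $k$ is infinite, we can choose a $d$th power $\mu \in k$ for which $1,\mu,\ldots,\mu^d$ are distinct. By Proposition~\ref{prop:persist}(a), the operator
\[
T=\prod_{0 \le e \le d,\ e \ne 1}(\sigma_\mu-\mu^e)
\]
preserves $A$. As $\sigma_\mu$ multiplies $s^{d-e}t^e$ by $\mu^e$, we have $Ta=s^{d-1}t \cdot \gamma a_1$, where $\gamma=\prod_{e \ne 1}(\mu-\mu^e)$ is nonzero. Applying $\sigma_{c/\gamma}$ gives the result.
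\end{proof}

\subsection{Completion of proof}

Put $C_6(d,r,m)=C_5(d,C_3(d,n,m))$. The coefficient of $s^{d-1}t$ in $\Phi(y,u)$ is the vector
\[
(Df_1(y,u),\ldots,Df_r(y,u)) \in k^r.
\]
As $(y,u)$ ranges over $X$, these vectors span $k^r$. Otherwise, $Dh$ would vanish on $X$ for some non-trivial linear combination $h$ of the $f_i$. Proposition~\ref{prop:deriv} would then give $\str(h) \le C_6(d,r,m)$, contrary to hypothesis.

Write $b$ as a linear combination of these vectors. Since $\Phi(X) \subset A$ and $A$ is closed under addition, Lemma~\ref{lem:linear} shows that $s^{d-1}t \cdot b \in A$. \qed

\begin{thebibliography}{BDS2}

\bibitem[AH]{AH} Tigran Ananyan, Melvin Hochster. Small subalgebras of polynomial rings and Stillman's conjecture. \emph{J.\ Amer.\ Math.\ Soc.} \textbf{33} (2020), 291--309.

\bibitem[BDS1]{BDS1} Arthur Bik, Jan Draisma, Andrew Snowden. Two improvements in Brauer's theorem on forms. arXiv:2401.02067.

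\bibitem[BDS2]{BDS2} Arthur Bik, Jan Draisma, Andrew Snowden. The geometry of polynomial representations in positive characteristic. arXiv:2406.07415.

\bibitem[Bra]{Brauer} Richard Brauer. A note on systems of homogeneous algebraic equations. \emph{Bull.\ Amer.\ Math.\ Soc.} \textbf{51} (1945), 749--755.

\bibitem[Eis]{Eisenbud} David Eisenbud. \emph{Commutative Algebra with a View Toward Algebraic Geometry}. Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem[ESS]{ESS} Daniel Erman, Steven V Sam, Andrew Snowden. Big polynomial rings and Stillman's conjecture. \emph{Invent.\ Math.} \textbf{218} (2019), 413--439.

\bibitem[Lam]{Lampert} Amichai Lampert. Density of solutions for systems of forms. arXiv:2507.11514.

\bibitem[LS]{LS} Amichai Lampert, Andrew Snowden. Two improvements in Birch's theorem on forms. arXiv:2406.18498.

\bibitem[LSZ]{LSZ} Amichai Lampert, Andrew Snowden, Tamar Ziegler. Polynomial bounds for Birch's theorem. arXiv:2512.00697.

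\bibitem[Mat]{Matsumura} Hideyuki Matsumura. \emph{Commutative Ring Theory}. Cambridge Studies in Advanced Mathematics 8, Cambridge University Press, 1986.

\bibitem[Sch]{Schmidt} Wolfgang M. Schmidt. The density of integer points on homogeneous varieties. \emph{Acta Math.} \textbf{154} (1985), 243--296.

\end{thebibliography}

\end{document}
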